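\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\bG}{\bm{G}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{\mathsf{Cov}}
\DeclareMathOperator{\var}{\mathsf{Var}}
\DeclareMathOperator{\MMSE}{\mathsf{MMSE}}

\title{The MMSE Matrix of Networks with Many Communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
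\maketitle

\begin{abstract}
Exact formulas for the information-theoretic limits of community detection are known when the number of communities is fixed or grows slowly with the number of nodes $n$. This paper proves that the matrix-valued formula for the mutual information holds with up to $o(n)$ communities, of unequal sizes and with possibly indefinite connectivity, provided that the edge probabilities are close in ratio. The result is a finite-sample bound with a universal constant. Relative to the signal energy, its error depends only on the size of the smallest community and the contrast between the edge probabilities. It yields two-sided bounds on the minimum mean-squared error (MMSE) matrix. When the communities have nearly orthogonal connection profiles, the formula reduces to a minimization over sets of communities, and the minimizing set is the one that can be recovered. This gives sharp thresholds for unequal planted partitions and for planted dense cycles. The main tool is a dimension-free concentration inequality for the overlap.
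\end{abstract}

\section{Introduction}

Large networks often contain many groups of very different sizes, and some of these groups are easier to find than others. The stochastic block model (SBM)~\cite{holland} describes this situation by giving each of $n$ nodes one of $k$ labels and joining each pair with a probability that depends on its labels. We ask what can be learned about the labels $\bX$ from the graph $\bG$ when the model is known and computation is unrestricted.

For fixed $k$ and diverging degree, the answer is a single-letter formula. It was predicted by statistical physics~\cite{decelle,lesieur} and first proved for two communities and for low-rank matrix estimation~\cite{deshpande,lelarge}. Reeves, Mayya, and Volfovsky~\cite{rmv} established it for degree-balanced SBMs with a definite connectivity matrix. They showed that it is governed by a matrix of effective signal-to-noise ratios (SNRs), and they introduced the MMSE matrix to describe which communities can be detected. Definiteness was later removed by Reeves~\cite{reeves20} and by Chen, Mourrat, and Xia~\cite{cmx}.

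Less is known when $k$ grows. The non-asymptotic bounds in~\cite{reeves20} allow the dimension to grow as $n^{\alpha}$ for $\alpha<1/20$. Other results use special structure, such as a single sparse spike~\cite{bmr,nwz}, a spike of slowly growing rank with i.i.d.\ entries~\cite{bkr}, or communities of equal size and strength~\cite{chenxu,banks}. The obstacle in general is that the order parameter is a $k\times k$ matrix whose fluctuations must be controlled. Once $k\gg\sqrt n$, this matrix has more entries than the network has nodes.

\subsection{Our Contributions}

We prove the formula with an error bound that involves neither $k$ nor the spectrum of the connectivity matrix (Theorem~\ref{thm:MI}). The relative error vanishes when the smallest community has diverging size and the contrast between the edge probabilities tends to zero. This allows any $k=o(n)$. For the Gaussian version of the model, the condition on community sizes is the only one needed, and it cannot be dropped (Remark~\ref{rem:sharp}). We deduce upper and lower bounds on the MMSE matrix and on the error in estimating edge probabilities (Theorems~\ref{thm:MMSE} and~\ref{thm:pair}).

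We then answer the question of which communities can be detected, for models with many nearly orthogonal communities (Theorem~\ref{thm:set}). The recoverable set minimizes the entropy of its labels plus the signal energy that it leaves unexplained. Edge probabilities within this set can be estimated accurately, and the remaining ones cannot be estimated at all.

\subsection{Overview of Approach}

Following~\cite{rmv}, we add Gaussian side information and study the MMSE matrix
\[
\MMSE(\bX\mid\cD)\triangleq\frac1n\sum_{i=1}^n\E[\cov(X_i\mid\cD)],
\]
where $\cD$ denotes the available data. As in~\cite{mourrat,reeves20,cmx}, the formula follows from the concavity of mutual information once one knows that the error for a pair of nodes is determined by the MMSE matrix. The new step is a proof of this relation that does not depend on the dimension (Theorem~\ref{thm:overlap}).

The relation concerns a quadratic form in the overlap between two posterior samples. We do not bound the entries of the overlap one at a time. Instead, we replace one of the two copies of the overlap by the overlap on a small random set of nodes. The labels of this set carry little information about the data. Consequently, revealing them barely changes the posterior means, and a test direction computed from them behaves like a direction fixed in advance. The first fact is in the spirit of the pinning lemma~\cite{montanari}. The second uses an inequality from adaptive data analysis~\cite{russo,xu}.

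\subsection{Notation}

We write $A\preceq B$ if $B-A$ is positive semidefinite, and $\cV\triangleq\{V:0\preceq V\preceq I_k\}$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The letter $C$ and the notation $O(\cdot)$ refer to universal constants. Logarithms are natural.

\section{Definitions}

\subsection{Normalized Representation}

The labels are i.i.d.\ with a strictly positive probability vector $p=(p_1,\dots,p_k)$. We represent label $a$ by $\mu_a=e_a/\sqrt{p_a}\in\mathbb{R}^k$, so that $\E[X_iX_i^T]=I$. Up to a rotation, this is the whitened representation of~\cite{rmv} with one constant coordinate appended. The expected size of the smallest community is
\[
N\triangleq n\min_a p_a .
\]

\subsection{Parameterization of the SBM}

Fix a reference probability $q\in(0,1)$. The edge probabilities of any SBM can be written as
\[
Q_{ab}=q+\sqrt{\frac{q(1-q)}{n}}\;\mu_a^TR\mu_b
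\]
for a unique symmetric $k\times k$ matrix $R$. We do not assume that $R$ is definite or invertible, or that the degrees are balanced. Let $W_{ij}\triangleq X_i^TRX_j$. The signal energy and the contrast are
\[
K\triangleq\|R\|_F^2=\E[W_{12}^2],\qquad \chi\triangleq\frac{\max_{a,b}|Q_{ab}-q|}{\min(q,1-q)} .
\]
If $(p,R)$ is fixed and both $nq$ and $n(1-q)$ diverge, as in~\cite{rmv}, then $\chi\to0$ and $N\to\infty$.

We will often use the quadratic form $\h(V)\triangleq\tr(RVRV)$ on symmetric matrices. It is nonnegative when $V$ is positive or negative semidefinite, and it satisfies
\begin{equation}\label{eq:h}
\h(V)-\h(V')=\tr\big(R(V-V')R\,(V+V')\big).
\end{equation}

\subsection{Signal-Plus-Noise Problem}\label{sec:spn}

Side information with matrix SNR $S\succeq0$ consists of the vectors $Y_i=S^{1/2}X_i+\xi_i$, where the $\xi_i$ are independent standard Gaussians. We denote this collection by $\bY$ and set $K_S\triangleq K+\tr S$. For a single node, define $I_X(S)=I(X_1;Y_1)$ and $M_X(S)=\E[\cov(X_1\mid Y_1)]$.

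We use the following facts, which hold for any bounded input vector observed with matrix SNR $S$~\cite{rpd}. Independent observations combine by adding their SNRs. The mutual information is concave and twice continuously differentiable in $S$, and its gradient is $\frac12\E[\Sigma]$, where $\Sigma$ is the posterior covariance. The derivative of $\E[\Sigma]$ in a direction $\dot S$ is $-\E[\Sigma\dot S\Sigma]$. In particular, if $\bY^+$ is new side information with SNR $\Gamma$, then
\begin{equation}\label{eq:sandwich}
\tfrac12\tr\big(\Gamma\MMSE(\bX\mid\cD,\bY^+)\big)\le\tfrac1nI(\bX;\bY^+\mid\cD)\le\tfrac12\tr\big(\Gamma\MMSE(\bX\mid\cD)\big).
\end{equation}
This also holds conditionally on each realization of $\cD$.

\section{Formulas for Mutual Information and MMSE}\label{sec:formulas}

The results in this section hold for all $n\ge2$ and all $(k,p,q,R)$ that satisfy one assumption.

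\begin{assumption}[Bounded Contrast]\label{as:contrast}
The contrast satisfies $\chi\le1/2$.
\end{assumption}

The error bounds are stated in terms of $\eps\triangleq N^{-1/9}+\chi$. Define the potential function
\[
\cF(V,S)\triangleq I_X(S+RVR)+\tfrac14\h(I-V)
\]
and the fixed-point equation
\begin{equation}\label{eq:FP}
V=I-M_X(S+RVR),\qquad V\in\cV .
\end{equation}
Let $\cF^*(S)$ be the minimum of $\cF(V,S)$ over the solutions of~\eqref{eq:FP}, and let $V^*$ be any minimizer. A minimizer exists by Lemma~\ref{lem:minmax}.

\begin{theorem}\label{thm:MI}
Under Assumption~\ref{as:contrast}, for every $S\succeq0$,
\[
\Big|\frac1nI(\bX;\bG,\bY)-\cF^*(S)\Big|\le C\eps K_S .
\]
\end{theorem}

\begin{remark}
The substitution $\Delta=RVR$ gives the potential function of~\cite{rmv}. If $R$ is indefinite, the restriction to fixed points is essential. Indeed, the potential is then unbounded below along $V=c\,vv^T$, $c\to\infty$, for any $v$ with $v^TRv=0$ and $Rv\neq0$.
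\end{remark}

The next result compares the MMSE matrix of the network with that of a single node observed with SNR $S+RV^*R$. Write $M_n(S)=\MMSE(\bX\mid\bG,\bY)$ and $M^*=M_X(S+RV^*R)$. For $\Gamma\succeq0$, let
\[
[A]_\Gamma\triangleq\max_{0\preceq B\preceq\Gamma}\tr(BA),
\]
which is the sum of the positive eigenvalues of $\Gamma^{1/2}A\Gamma^{1/2}$.

\begin{theorem}\label{thm:MMSE}
Under Assumption~\ref{as:contrast}, for all $S,\Gamma\succeq0$,
\[
[M_n(S+\Gamma)-M^*]_\Gamma\le C\eps(K_S+\tr\Gamma).
\]
If also $\Gamma\preceq S$, then $[M^*-M_n(S-\Gamma)]_\Gamma\le C\eps K_S$.
\end{theorem}

For example, take $\Gamma=\delta R^2$ with $\eps\ll\delta\ll1$. Up to an error $o(K_S)$ in the norm $[\,\cdot\,]_{R^2}$, the matrix $M^*$ then lies between the MMSE matrices with slightly more and slightly less side information.

Edge probabilities can be estimated without side information. Let $f(t)$ be the value of $\cF^*(0)$ when $R$ is replaced by $\sqrt t\,R$, and write $\MMSE(W_{12}\mid\bG)=\E[\var(W_{12}\mid\bG)]$.

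\begin{theorem}\label{thm:pair}
Under Assumption~\ref{as:contrast}, for every $\delta\in(0,1]$,
\[
\frac{4\big(f(1+\delta)-f(1)\big)-C\eps K}{\delta}\le\MMSE(W_{12}\mid\bG)\le\frac{4\big(f(1)-f(1-\delta)\big)+C\eps K}{\delta}.
\]
If $f$ is differentiable at one, then $4f'(1)=K-\h(V^*)$, where $V^*$ corresponds to $S=0$.
\end{theorem}

These theorems are proved in Appendix~\ref{app:formulas}, using the results of Section~\ref{sec:steps}.

\section{Implications for Individual Communities}\label{sec:sets}

The vector $R\mu_a$ is the connection profile of community $a$. Let $\Lambda$ be the operator norm of the Gram matrix $(\mu_a^TR^2\mu_b)_{a,b}$ of these profiles. For a set of communities $U\subseteq[k]$, define
\[
\cE_t(U)\triangleq\sum_{a\in U}p_a\log\frac1{p_a}+\frac t4\sum_{(a,b)\notin U\times U}R_{ab}^2 .
\]
The first term is the cost of describing the labels in $U$. The second is the signal energy that these labels leave unexplained. Finally, set
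\[
\zeta\triangleq\eps K+1+\sqrt K+\log(1+\Lambda).
\]

\begin{theorem}[Recoverable Set]\label{thm:set}
Under Assumption~\ref{as:contrast},
\[
\Big|\frac1nI(\bX;\bG)-\min_U\cE_1(U)\Big|\le C\zeta .
\]
Moreover, let $U\subseteq[k]$ and $\delta\in(0,1]$, and suppose that $\cE_t(U)\le\min_{U'}\cE_t(U')+\gamma$ for $t=1\pm\delta$. Let $W^U_{12}$ equal $W_{12}$ if both labels belong to $U$, and zero otherwise. Then
\[
\E\Big[\big(\E[W_{12}\mid\bG]-W^U_{12}\big)^2\Big]\le\frac{C(\zeta+\gamma)}{\delta}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:set}. The main case of interest has $\eps\to0$, $K\asymp\log k\to\infty$, and $\Lambda=k^{o(1)}$, so that $\zeta=o(K)$. Away from the thresholds at which the minimizer changes, the posterior mean then equals the truth on $U\times U$ and vanishes elsewhere, up to an error that is negligible compared with $K$.

\subsection{Examples}

Write $\theta_{ab}^2=(Q_{ab}-q)^2/(q(1-q))$, so that $R_{ab}^2=np_ap_b\theta_{ab}^2$.

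In a planted partition, $Q_{ab}=q$ for $a\ne b$, and the minimization separates. Ignoring ties, community $a$ belongs to the minimizer exactly when
\[
np_a\theta_{aa}^2>4\log(1/p_a).
\]
For equal communities, the constant 4 agrees with the one found in~\cite{lesieur,banks} by letting $k\to\infty$ after $n\to\infty$. Here the sizes and strengths may differ and may depend on $n$.

In general, recovery is collective. Suppose that $a$ and $b$ have an unusual edge probability only with each other. Then they enter the minimizer together, and they do so when
\[
np_ap_b\theta_{ab}^2>2p_a\log(1/p_a)+2p_b\log(1/p_b).
\]

Since the blocks may be small, the results also apply to continuous latent positions. In the planted dense cycle studied by Mao, Wein, and Zhang~\cite{mwz}, the nodes have i.i.d.\ uniform positions on a circle of length one. Pairs within distance $\tau/2$ are joined with probability $q_1$, and other pairs with probability $q$. Let $\theta=(q_1-q)/\sqrt{q(1-q)}$, and let $W_{12}$ equal $\sqrt n\,\theta$ for a close pair and zero otherwise. Then $K=\E[W_{12}^2]=n\tau\theta^2$.

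\begin{cor}[Planted Dense Cycle]\label{cor:cycle}
Suppose that $\tau\to0$, $n\tau\to\infty$, $|q_1-q|=o(\min(q,1-q))$, and $n\tau\theta^2/\log(1/\tau)\to c\in(0,\infty)$. Then $\MMSE(W_{12}\mid\bG)/K$ tends to one if $c<4$ and to zero if $c>4$.
\end{cor}

\section{Main Steps in Proof}\label{sec:steps}

\subsection{Equivalence between Observation Models}

Let $\bZ_t$ consist of the Gaussian observations $\sqrt{t/n}\,W_{ij}+\xi_{ij}$ for $i<j$. For $t\in[0,1]$, let $\bG_t$ reveal each entry $G_{ij}$, $i<j$, independently with probability $t$. For $t\in(1,2]$, let $\bG_t=(\bG,\bZ_{t-1})$. The following lemma is a version of channel universality~\cite{korada,deshpande,rmv}. Its proof applies to any i.i.d.\ latent variables.

\begin{lemma}[Channel Universality]\label{lem:univ}
Under Assumption~\ref{as:contrast}, for $t\in[0,2]$,
\[
|I(\bX;\bG_t,\bY)-I(\bX;\bZ_t,\bY)|\le C\chi nK .
\]
\end{lemma}

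\begin{proof}
Let $s=W_{ij}/\sqrt n$, so that $|s|\le\chi$. Whatever the distribution of $s$ on its range, and for $t\le1$,
\begin{equation}\label{eq:onepair}
I(s;G_{ij})=\tfrac12\var(s)(1+O(\chi)),\qquad I(s;\sqrt t\,s+\xi)=\tfrac t2\var(s)(1+O(\chi)).
\end{equation}
The first identity holds because the second derivative of the binary entropy is $-(1+O(\chi))/(q(1-q))$ over the range of the edge probabilities. The second follows from Section~\ref{sec:spn}, because the derivative of the MMSE in $t$ lies between $-\chi^2\var(s)$ and zero.

For $t\le1$, replace the observations in $\bG_t$ by Gaussian ones, one pair at a time. By the chain rule and~\eqref{eq:onepair}, applied conditionally on the other observations, each replacement changes the mutual information by at most $C\chi\E[s^2]=C\chi K/n$. For $t>1$, replace only the entries of $\bG$ and then add the SNRs.
\end{proof}

It therefore suffices to prove the next theorem, which places no condition on $R$.

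\begin{theorem}\label{thm:gauss}
For all $n,k,p,R$ and $S\succeq0$,
\[
\Big|\frac1nI(\bX;\bZ_1,\bY)-\cF^*(S)\Big|\le CK_SN^{-1/9}.
\]
\end{theorem}

\begin{remark}\label{rem:sharp}
The bound cannot be improved to $o(K/N)$. Take $k=n/N$ equal communities with $N$ fixed, $S=0$, and $R$ proportional to $I$ with $K=4\log k$. Inequality~\eqref{eq:Flower} below gives $\cF^*(0)\ge(1-o(1))\log k$. However, $\bZ_1$ depends on the labels only through the partition they induce. This partition has $(1-e^{-N}+o(1))k$ parts, whose names can be permuted freely. Hence $\frac1nI(\bX;\bZ_1)\le(1-(1-e^{-N})/N+o(1))\log k$.
\end{remark}

We need two standard perturbation bounds; see~\cite{wu} for continuity results of this type.

\begin{lemma}\label{lem:perturb}
Let $m$ and $\tilde m$ be bounded random vectors, let $T$ be a discrete random variable, and let $\xi$ be a standard Gaussian vector independent of $(m,\tilde m,T)$.
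\begin{enumerate}
\item[(a)] $|I(m;m+\xi)-I(\tilde m;\tilde m+\xi)|^2\le\max(\E\|m\|^2,\E\|\tilde m\|^2)\,\E\|m-\tilde m\|^2$.
\item[(b)] If $T$ is independent of $\tilde m$, then $I(T;m+\xi)\le\frac12\E\|m-\tilde m\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_u=(1-u)m+u\tilde m$. By the I-MMSE relation and the chain rule for derivatives,
\[
\frac{d}{du}I(m_u;m_u+\xi)=\E\big\langle m_u-\E[m_u\mid m_u+\xi],\,\tilde m-m\big\rangle .
\]
The Cauchy--Schwarz inequality gives (a). For (b), the mutual information is at most the average relative entropy between the conditional laws of $m+\xi$ and $\tilde m+\xi$ given $T$, since the latter law does not depend on $T$. Convexity of relative entropy gives the bound.
\end{proof}

\subsection{Concentration of the Overlap}\label{sec:overlap}

For the rest of Section~\ref{sec:steps}, we assume that the numbers $np_a$ are integers and that the composition is fixed. That is, $\bX$ is uniform over the arrays in which $\mu_a$ occurs exactly $np_a$ times. Thus $\frac1n\sum_iX_iX_i^T=I$ always. Appendix~\ref{app:formulas} returns to i.i.d.\ labels.

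Let $u_i=RX_i$. For $t\in[0,1]$ and $A\succeq0$, let $\cD=m(\bX)+\xi$, where $\xi$ is standard Gaussian and $m(\bX)$ lists the quantities
\[
\sqrt{t/(2n)}\,W_{ij}\quad(1\le i,j\le n),\qquad S^{1/2}X_i,\quad A^{1/2}u_i\quad(1\le i\le n).
\]
The norm $\|m\|$ is the same for every array, and $\|m\|^2\le4nK_S$ when $A\preceq3I$. Define
\[
I_n(t,A)=\frac1nI(\bX;\cD),\qquad V(t,A)=I-\MMSE(\bX\mid\cD),\qquad\Theta(t,A)=\frac1{n^2}\sum_{i,j}\E\big[\E[W_{ij}\mid\cD]^2\big].
\]
By Section~\ref{sec:spn}, $I_n$ is jointly concave, $V\in\cV$ is non-decreasing in $A$, and
\begin{equation}\label{eq:grad}
\partial_tI_n=\tfrac14(K-\Theta),\qquad\nabla_AI_n=\tfrac12R(I-V)R .
\end{equation}
The main technical result relates these two derivatives.

\begin{theorem}\label{thm:overlap}
Let $t\in[0,1]$, $0\preceq A\preceq2I$, and $\delta,\eta\in(0,1]$. Set $\omega=\tr\big(R(V(t,A+\delta I)-V(t,A))R\big)$. Then
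\[
|\Theta(t,A)-\h(V(t,A))|\le C\Big(\sqrt{K\omega}+\frac{K_S\sqrt\eta}{\delta}+\frac K{\eta N}\Big).
\]
\end{theorem}

The proof is given in Section~\ref{sec:overlapproof}.

\subsection{Interpolation via Mutual Information}

For $A,V\in\cV$, define
\begin{equation}\label{eq:L}
L(A,V)\triangleq I_X(S+RAR)-\tfrac12\tr\big(RAR(I-V)\big)+\tfrac14\big(K-\h(V)\big).
\end{equation}
Let $L_n$ be the same expression with $I_n(0,A)$ in place of $I_X(S+RAR)$. Min-max formulas of this form are due to~\cite{reeves20,cmx}.

\begin{lemma}\label{lem:interp}
We have $\big|I_n(1,0)-\min_{V\in\cV}\max_{A\in\cV}L_n(A,V)\big|\le CK_SN^{-1/9}$.
\end{lemma}

\begin{proof}
Let $\kappa=N^{-1/9}$, $\delta=\kappa^3$, and $\eta=\kappa^8$. For $A\in\cV$, let a bar denote the average of a quantity over the points $(t,A+sI)$ with $s\in[0,\kappa]$. The function $s\mapsto\tr(RV(t,A+sI)R)$ is non-decreasing with values in $[0,K]$, so $\bar\omega\le K\delta/\kappa$. Theorem~\ref{thm:overlap} therefore gives
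\begin{equation}\label{eq:avg}
\overline{|\Theta-\h(V)|}\le C\kappa K_S\qquad\text{for all }t\in[0,1],\ A\in\cV .
\end{equation}
Also, by~\eqref{eq:grad}, a shift of $A$ by $sI$ changes $I_n$ by at most $\kappa K/2$.

\emph{Lower bound.} By~\eqref{eq:avg}, there is an $s\le\kappa$ such that $\Theta\le\h(V)+C\kappa K_S$ at $(1,sI)$. Let $V=V(1,sI)$. The concave function $I_n$ lies below its tangent plane at this point. Hence, for all $A\in\cV$,
\[
I_n(0,A)\le I_n(1,sI)-\tfrac14(K-\h(V))+\tfrac12\tr\big(RAR(I-V)\big)+C\kappa K_S .
\]
It follows that $I_n(1,0)\ge\max_AL_n(A,V)-C\kappa K_S$.

\emph{Upper bound.} The matrices $V(t,A+sI)$ are totally ordered in $s$, and $\h$ is nonnegative on their differences. Hence $\overline{\h(V)}\ge\h(\bar V)$. Together with~\eqref{eq:avg}, this gives
\begin{equation}\label{eq:super}
\partial_t\bar I_n\le\tfrac14(K-\h(\bar V))+C\kappa K_S,\qquad\nabla_A\bar I_n=\tfrac12R(I-\bar V)R .
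\end{equation}
Fix $V_0\in\cV$, and let $\phi(t)=\max_{A\in\cV}\phi(t,A)$, where
\[
\phi(t,A)=\bar I_n(t,(1-t)A)-\tfrac{1-t}2\tr\big(RAR(I-V_0)\big)-\tfrac t4(K-\h(V_0)).
\]
The function $\phi(t)$ is Lipschitz. At a point of differentiability $t\in(0,1)$, its derivative is $\partial_t\phi(t,A)$ for any maximizer $A$. Let $D=R(V_0-\bar V)R$, with $\bar V$ evaluated at $(t,(1-t)A)$. Since $\nabla_A\phi=\frac{1-t}2D$, optimality gives $\tr(DA)\ge\tr(DA')$ for every $A'\in\cV$. By~\eqref{eq:super} and~\eqref{eq:h},
\begin{align*}
\partial_t\phi(t,A)&\le\tfrac14\big(\h(V_0)-\h(\bar V)\big)-\tfrac12\tr(DA)+C\kappa K_S\\
&=\tfrac12\tr\Big(D\Big(\frac{V_0+\bar V}2-A\Big)\Big)+C\kappa K_S\le C\kappa K_S .
\end{align*}
Thus $\phi(1)\le\phi(0)+C\kappa K_S$, which gives $I_n(1,0)\le\max_AL_n(A,V_0)+C\kappa K_S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:overlap}}\label{sec:overlapproof}

Let $\bX'$ be a draw from the posterior that is independent of $\bX$ given $\cD$, and let $u_i'=RX_i'$. The overlap is
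\[
\Omega=\frac1n\sum_iX_i(X_i')^T .
\]
Then $\E\Omega=V$ and $\Theta=\E\tr(R\Omega R\Omega^T)$. The Cauchy--Schwarz inequality and the fixed composition give $\|\Omega\|\le1$. Let $J\subseteq[n]$ contain each node with probability $\eta$, independently of everything else, and set $T=(J,\bX_J,\bX_J')$.

\paragraph{Step 1: The sampled labels carry little information.}
We claim that, whenever $A\preceq3I$,
\begin{equation}\label{eq:hint}
I(\bX_J;\cD\mid J)\le C\eta nK_S .
\end{equation}
Fix $J$ and visit its elements in increasing order. Swap each one with a position chosen uniformly among all positions other than the earlier elements of $J$. Let $\pi$ be the resulting permutation and $\tilde\bX$ the permuted array. Whatever $\bX$ is, the labels that end up in $J$ are a uniform sample without replacement. Given $\bX_J$, the law of $\tilde\bX$ is also invariant under permutations of $J^c$. Hence $\tilde\bX$ is uniform and independent of $\bX_J$.

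The permutation $\pi$ moves at most $2|J|$ nodes, and each of $\bX$ and $\tilde\bX$ is uniform given $\pi$. By exchangeability, for either array, the coordinates of $m$ that involve a moved node have expected squared norm at most $4|J|\|m\|^2/n$. Therefore $\E\|m(\bX)-m(\tilde\bX)\|^2\le16|J|\|m\|^2/n$, and Lemma~\ref{lem:perturb}(b) gives~\eqref{eq:hint}.

Since $\bX_J$ and $\bX_J'$ are conditionally i.i.d.\ given $(\cD,J)$, we also have
\begin{equation}\label{eq:hint2}
I(T;\cD)\le2I(\bX_J;\cD\mid J)\le C\eta nK_S .
\end{equation}

\paragraph{Step 2: Replacing one overlap by a sampled overlap.}
Call a label $a$ overrepresented in $\bX_J$ if it occurs there more than $2\eta np_a$ times, and similarly for $\bX'_J$. Let $J_0$ be the set of $j\in J$ for which $X_j$ is not overrepresented in $\bX_J$ and $X_j'$ is not overrepresented in $\bX_J'$. Define
\[
B=\frac1{\eta n}\sum_{j\in J_0}X_j(X_j')^T .
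\]
The matrix $B$ is a function of $T$, and the Cauchy--Schwarz inequality gives $\|B\|\le2$.

Condition on $(\bX,\bX')$ and on $j\in J$. The number of occurrences of the label $X_j=\mu_a$ in $\bX_J$ is one plus a binomial variable whose mean and variance are at most $\eta np_a$. By Chebyshev's inequality, this label is overrepresented with probability at most $4/(\eta N)$. The same holds for $X_j'$. Hence
\[
\E[B\mid\bX,\bX']=\Omega-\frac1n\sum_j\rho_jX_j(X_j')^T,\qquad0\le\rho_j\le\frac8{\eta N}.
\]
If $\|F\|\le1$, then $\frac1n\sum_j|u_j^TFu_j'|\le K$. Applying this with $F=\Omega$ and $F=V$ gives
\begin{equation}\label{eq:step2}
\Big|\Theta-\frac1n\sum_i\E[u_i^TBu_i']\Big|\le\frac{8K}{\eta N},\qquad\big|\h(V)-\E\tr(RVR\,B)\big|\le\frac{8K}{\eta N}.
\end{equation}

\paragraph{Step 3: The sampled labels barely change the posterior means.}
Let $\hat u_i=\E[u_i\mid\cD]$ and $\hat u_i^J=\E[u_i\mid\cD,J,\bX_J]$. Let $\bY^+$ be new side information with SNR $\delta R^2$. We use the upper bound in~\eqref{eq:sandwich}, the chain rule, and then the lower bound in~\eqref{eq:sandwich} together with~\eqref{eq:hint} at $A+\delta I$:
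\begin{align*}
\frac\delta{2n}\sum_i\E\|u_i-\hat u_i^J\|^2&\ge\frac1nI(\bX;\bY^+\mid\cD,J,\bX_J)\\
&\ge\frac1nI(\bX;\bY^+\mid\cD)-\frac1nI(\bX_J;\cD,\bY^+\mid J)\\
&\ge\frac\delta2\Big(\frac1n\sum_i\E\|u_i-\hat u_i\|^2-\omega\Big)-C\eta K_S .
\end{align*}
By orthogonality, $\frac1n\sum_i\E\|\hat u_i^J-\hat u_i\|^2\le\omega+C\eta K_S/\delta$.

Given $(\cD,T)$, the arrays $\bX$ and $\bX'$ are independent. We may therefore replace $u_i$ and $u_i'$ in $\E[u_i^TBu_i']$ by $\hat u_i^J$ and its analogue for $\bX'$. We then replace each of these by $\hat u_i$, using $\|B\|\le2$ and the Cauchy--Schwarz inequality. With $\hat P=\frac1n\sum_i\hat u_i\hat u_i^T$, this gives
\begin{equation}\label{eq:step3}
\Big|\frac1n\sum_i\E[u_i^TBu_i']-\E\tr(\hat PB)\Big|\le4\sqrt{K\big(\omega+C\eta K_S/\delta\big)} .
\end{equation}

\paragraph{Step 4: The sampled direction behaves like a fixed one.}
Since $\E\hat P=RVR$, it remains to bound $\E\tr((\hat P-\E\hat P)B)$. Define
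\[
\hat\Sigma=\frac1n\sum_i\cov(u_i\mid\cD)=R^2-\hat P,\qquad D_T=\frac12I+\frac18(B+B^T)\in\cV .
\]
Then
\begin{equation}\label{eq:step4a}
\E\tr\big((\hat P-\E\hat P)B\big)=-4\,\E\tr\big(D_T(\hat\Sigma-\E\hat\Sigma)\big).
\end{equation}
For a fixed $D\in\cV$, let $\bY^D$ be new side information with SNR $\delta RDR$. Define
\[
g_D(y)=\frac1nI(\bX;\bY^D\mid\cD=y),\qquad\bar g_D=\E[g_D(\cD)].
\]
Let $\hat\Sigma^+=\frac1n\sum_i\E[\cov(u_i\mid\cD,\bY^+)\mid\cD]$. The SNR of $\bY^D$ is at most that of $\bY^+$, so~\eqref{eq:sandwich} gives, simultaneously for all $D\in\cV$,
\[
0\le\tr(D\hat\Sigma)-\frac2\delta g_D(\cD)\le\tr(\hat\Sigma-\hat\Sigma^+).
\]
The right side has mean $\omega$. We apply this once with $D=D_T$, and once after averaging over $\cD$ with $D$ held fixed. This yields
\begin{equation}\label{eq:step4b}
\big|\E\tr\big(D_T(\hat\Sigma-\E\hat\Sigma)\big)\big|\le\omega+\frac2\delta\big|\E[g_{D_T}(\cD)-\bar g_{D_T}]\big| .
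\end{equation}

We next show that $g_D(\cD)$ is sub-Gaussian for each fixed $D$. For an array $x$ and a noise vector $z$, let
\[
\iota(x,z)=\frac1n\,\E\Big[\log\frac{p(\bY^D\mid\bX=x)}{p(\bY^D\mid\cD=m(x)+z)}\;\Big|\;\bX=x\Big].
\]
Then $g_D(\cD)=\E[\iota(\bX,\xi)\mid\cD]$. Differentiating Bayes' rule gives
\[
\nabla_y\log p(\bY^D\mid\cD=y)=\E[m(\bX)\mid\cD=y,\bY^D]-\E[m(\bX)\mid\cD=y],
\]
so $\iota(x,\cdot)$ is Lipschitz with constant $2\|m\|/n$. Permutations of the nodes preserve the model and act transitively on the arrays. Hence $\E[\iota(x,\xi)]=\bar g_D$ for every $x$. Gaussian concentration~\cite[Theorem~5.5]{blm} and Jensen's inequality now give
\[
\log\E\big[e^{\lambda(g_D(\cD)-\bar g_D)}\big]\le\frac{\lambda^2v}2\quad\text{for all }\lambda\in\mathbb{R},\qquad v=\frac{16K_S}n .
\]
Apply the Donsker--Varadhan inequality to the joint law of $(T,\cD)$ and the product of its marginals, as in~\cite{russo,xu}. It gives $\lambda\E[g_{D_T}(\cD)-\bar g_{D_T}]\le I(T;\cD)+\lambda^2v/2$ for all $\lambda$. Optimizing over $\lambda$ and using~\eqref{eq:hint2}, we obtain
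\begin{equation}\label{eq:step4c}
\big|\E[g_{D_T}(\cD)-\bar g_{D_T}]\big|\le\sqrt{2v\,I(T;\cD)}\le CK_S\sqrt\eta .
\end{equation}
The theorem follows from \eqref{eq:step2}--\eqref{eq:step4c}, since $\omega\le K$ and $\delta\le1$. \qed

\section{Discussion}

The single-letter description of community detection does not need the number of communities to be small. It holds once the communities are large and the contrast is weak, and it then shows how each community's recoverability depends on the others.

Several questions are not addressed here. The exponent $1/9$ is unlikely to be optimal. When the contrast does not vanish, the effective channel is no longer Gaussian, and the error term in Theorem~\ref{thm:MI} is not small; see~\cite{ckpz,dm} for that regime with fixed $k$. Our concentration argument does not cover latent spaces that need more than $o(n)$ blocks, such as high-dimensional geometric graphs. Finally, the estimators in this paper are not efficient. Computational limits have recently been characterized within the class of low-degree polynomials for rank-one models~\cite{fjsw}, and it would be interesting to have an analogue that is uniform in $k$.

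\appendix

\section{Proofs of Results in Section~\ref{sec:formulas}}\label{app:formulas}

\subsection{The Min-Max Formula}

\begin{lemma}\label{lem:minmax}
We have $\cF^*(S)=\min_{V\in\cV}\max_{A\in\cV}L(A,V)$, and the outer minimum is attained at a solution of~\eqref{eq:FP}.
\end{lemma}

\begin{proof}
Let $\Phi(A)=I-M_X(S+RAR)\in\cV$. The function $L(\cdot,V)$ is concave with gradient $\frac12R(V-\Phi(A))R$. Hence $A$ maximizes $L(\cdot,\Phi(A))$. In particular, if $V=\Phi(V)$, then $\max_AL(A,V)=L(V,V)=\cF(V,S)$. It remains to show that the outer minimum is attained at a fixed point.

Fix $V\in\cV$ and let $A$ maximize $L(\cdot,V)$. The first-order condition in the direction of $(V+\Phi(A))/2$, combined with~\eqref{eq:h}, gives
\[
\tr\big(RAR(V-\Phi(A))\big)\ge\tfrac12\big(\h(V)-\h(\Phi(A))\big).
\]
This says that $L(A,V)\ge L(A,\Phi(A))$. The min-max value is therefore $\min_{A\in\cV}L(A,\Phi(A))$.

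Let $A$ attain this minimum, and let $D=\Phi(A)-A$. By Section~\ref{sec:spn}, the derivative of $A\mapsto L(A,\Phi(A))$ in the feasible direction $D$ is
\[
-\tfrac12\E\big\|\Sigma^{1/2}RDR\,\Sigma^{1/2}\big\|_F^2,
\]
where $\Sigma$ is the posterior covariance at SNR $S+RAR$. Minimality forces this to vanish. The posterior has full support, so the range of $\Sigma$ is spanned by the differences $\mu_a-\mu_b$. Thus $RDR$ vanishes as a quadratic form on these differences. A Gaussian channel is determined, up to equivalence, by the pairwise distances between its mean vectors. The channels with SNRs $S+RAR$ and $S+R\Phi(A)R$ are therefore equivalent, so $\Phi(\Phi(A))=\Phi(A)$. Hence $\Phi(A)$ is a fixed point that attains the outer minimum.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:gauss} and~\ref{thm:MI}}

Both terms in Theorem~\ref{thm:gauss} lie in $[0,K_S]$, so we may assume that $N\ge2$. Write $w_{ab}=\mu_a^TR\mu_b$. Observing all ordered pairs as in Section~\ref{sec:overlap}, with $t=1$, is equivalent to observing $\bZ_1$ and the diagonal terms. The diagonal adds at most $\frac14\sum_ap_aw_{aa}^2\le nK/(4N)$ to the mutual information, so we may include it.

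Choose integers $n_a$ with sum $n$ and $|n_a-np_a|\le1$. Let $p_a'=n_a/n$ and $D=\diag\big(\sqrt{p_a'/p_a}\big)$, so that $\|D-I\|\le1/N$. Consider the fixed-composition model with parameters $p'$, $R'=DRD$, and $S'=DSD$. It has the same values $w_{ab}$ and an equivalent side channel, and its vectors $u_i$ take the values $DR\mu_a$. Lemma~\ref{lem:interp} applies to this model.

To couple it with i.i.d.\ labels $\bX$, let $\nu_a$ be the number of nodes with label $a$. Select $(\nu_a-n_a)_+$ of these nodes uniformly for each $a$. Relabel the selected nodes uniformly at random so that the counts become $n_a$. The resulting array $\tilde\bX$ is uniform with the required composition. Since $\E(\nu_a-n_a)^2\le2(np_a)^2/N$ and $\E\nu_b^2\le2(np_b)^2$, we have
\[
\frac1n\sum_{i,j}\E(W_{ij}-\tilde W_{ij})^2\le\frac4n\sum_{a,b}\E\big[|\nu_a-n_a|(\nu_b+n_b)\big]w_{ab}^2\le\frac{CnK}{\sqrt N}.
\]
Similarly, for any matrix $F$, and with both arrays represented by the vectors $\mu_a$,
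\[
\sum_i\E\|FX_i-F\tilde X_i\|^2\le2\sum_a\E|\nu_a-n_a|\,\|F\mu_a\|^2\le\frac{Cn\|F\|_F^2}{\sqrt N}.
\]
Also $\|DR-R\|_F\le\sqrt K/N$. Lemma~\ref{lem:perturb}(a) now shows that, in the primed model,
\[
I_n(1,0)=\tfrac1nI(\bX;\bZ_1,\bY)+O(K_SN^{-1/4}),\qquad I_n(0,A)=I_X(S+RAR)+O(K_SN^{-1/4}),
\]
uniformly over $A\in\cV$. The other terms in~\eqref{eq:L} change by $O(K/N)$ when $R$ is replaced by $R'$. Lemmas~\ref{lem:interp} and~\ref{lem:minmax} give Theorem~\ref{thm:gauss}, and Lemma~\ref{lem:univ} then gives Theorem~\ref{thm:MI}. \qed

\subsection{Proof of Theorem~\ref{thm:MMSE}}

The concave function $I_X$ lies below its tangent plane at $S+RV^*R$. Apply this bound in~\eqref{eq:L} with parameters $(\sqrt t\,R,S')$ and $V=V^*$. By Lemma~\ref{lem:minmax}, the value of $\cF^*$ at these parameters is at most
\begin{equation}\label{eq:tangent}
\cF^*(S)+\tfrac12\tr\big((S'-S)M^*\big)+\tfrac{t-1}4\big(K-\h(V^*)\big).
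\end{equation}
Let $0\preceq B\preceq\Gamma$. By~\eqref{eq:sandwich}, Theorem~\ref{thm:MI}, and~\eqref{eq:tangent},
\[
\tfrac12\tr\big(BM_n(S+\Gamma)\big)\le\cF^*(S+B)-\cF^*(S)+C\eps(K_S+\tr\Gamma)\le\tfrac12\tr(BM^*)+C\eps(K_S+\tr\Gamma).
\]
If $\Gamma\preceq S$, the same results give
\[
\tfrac12\tr\big(BM_n(S-\Gamma)\big)\ge\cF^*(S)-\cF^*(S-B)-C\eps K_S\ge\tfrac12\tr(BM^*)-C\eps K_S .
\]
Maximizing over $B$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:pair}}

Let $I_t=\frac1nI(\bX;\bG_t)$. The Gaussian capacity bound, applied conditionally on $\bG$, gives
\begin{equation}\label{eq:right}
I_{1+\delta}-I_1\le\tfrac\delta4\MMSE(W_{12}\mid\bG).
\end{equation}
For the other direction, apply the chain rule to the entries missing from $\bG_{1-\delta}$. The entries are independent given $\bX$, so each missing entry contributes at least its information conditional on all other entries of $\bG$. By~\eqref{eq:onepair}, this is at least $(\frac12-C\chi)\MMSE(W_{12}\mid\bG)/n$. Since $1/n\le\eps$, we obtain
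\begin{equation}\label{eq:left}
I_1-I_{1-\delta}\ge\tfrac\delta4\MMSE(W_{12}\mid\bG)-C\delta\eps K .
\end{equation}
Lemma~\ref{lem:univ} and Theorem~\ref{thm:gauss} give $|I_t-f(t)|\le C\eps K$ for $t\in[0,2]$, and the two bounds follow. The formula for $f'(1)$ follows from~\eqref{eq:tangent}. \qed

\section{Proofs of Results in Section~\ref{sec:sets}}\label{app:set}

\subsection{A Lower Bound on the Formula}

We show that, with $\zeta_0=2+\sqrt K+\log(1+\Lambda^2)$,
\begin{equation}\label{eq:Flower}
\cF^*(0)\ge\min_U\cE_1(U)-\zeta_0 .
\end{equation}
Fix $A\in\cV$, and let $v_a=A^{1/2}R\mu_a$. The Gram matrix of these vectors has norm at most $\Lambda$. Thus the set $\mathcal N_a=\{a\}\cup\{b:v_a^Tv_b>1\}$ has at most $1+\Lambda^2$ elements. With $\xi$ standard Gaussian,
\[
I_X(RAR)=-\sum_ap_a\,\E\log\sum_bp_b\,e^{\xi^T(v_b-v_a)-\|v_b-v_a\|^2/2}.
\]
Each exponential has mean one. For $b\notin\mathcal N_a$, it is at most $e^{1-\xi^Tv_a-\|v_a\|^2/2}$ times the mean-one variable $e^{\xi^Tv_b-\|v_b\|^2/2}$. The sum over $b$ is therefore at most
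\[
\max\big(p(\mathcal N_a),e^{-\|v_a\|^2/2}\big)\,e^{1+|\xi^Tv_a|}
\]
times a nonnegative variable with mean at most two. We also have $\sum_ap_a\|v_a\|\le\sqrt K$. Since $b\in\mathcal N_a$ is a symmetric relation, Jensen's inequality gives
\[
\sum_ap_a\log\frac{p(\mathcal N_a)}{p_a}\le\log\sum_ap(\mathcal N_a)\le\log(1+\Lambda^2).
\]
Writing $\ell_a=p_a\log(1/p_a)$ and applying Jensen's inequality once more, we conclude that
\[
I_X(RAR)+\zeta_0\ge\sum_a\min\big(\ell_a,\tfrac12(RAR)_{aa}\big)=\min_{z\in[0,1]^k}\Big\{\sum_az_a\ell_a+\tfrac12\tr\big(RAR(I-Z)\big)\Big\},
\]
where $Z=\diag(z)$.

Insert this bound into~\eqref{eq:L}. The resulting expression is affine in each of $A$ and $z$, so the maximum over $A$ and the minimum over $z$ can be exchanged. Choosing $A=(V+Z)/2$ and using~\eqref{eq:h} gives, for every $V\in\cV$,
\[
\max_AL(A,V)+\zeta_0\ge\min_{z\in[0,1]^k}\Big\{\sum_az_a\ell_a+\frac14\Big(K-\sum_{a,b}z_az_bR_{ab}^2\Big)\Big\}.
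\]
The function in braces is concave in each coordinate $z_a$. Its minimum is therefore attained at the indicator of a set $U$, where it equals $\cE_1(U)$. Lemma~\ref{lem:minmax} gives~\eqref{eq:Flower}.

\subsection{Proof of Theorem~\ref{thm:set}}

Let $\bX^U$ reveal the labels that belong to $U$ and erase the others. Set
\[
\ell(U)=\sum_{a\in U}\ell_a,\qquad r=W_{12}-W_{12}^U,\qquad\rho=\E[r^2],
\]
so that $\cE_t(U)=\ell(U)+t\rho/4$. By direct computation and by~\eqref{eq:onepair}, for $t\in[0,2]$,
\begin{equation}\label{eq:censor}
\tfrac1nH(\bX^U)\le\ell(U)+1,\qquad\tfrac1nI(\bX;\bG_t\mid\bX^U)\le\tfrac t4\rho+C\chi K .
\end{equation}
These two bounds give an upper bound on $I_t$. Lemma~\ref{lem:univ}, Theorem~\ref{thm:gauss}, and~\eqref{eq:Flower}, applied to $\sqrt t\,R$, give a lower bound. Together,
\begin{equation}\label{eq:allt}
\big|I_t-\min_U\cE_t(U)\big|\le C\zeta\qquad\text{for }t\in[0,2].
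\end{equation}
The case $t=1$ is the first claim.

For the second claim, let $\beta=(\zeta+\gamma)/\delta$. The gap $\cE_t(U)-\min_{U'}\cE_t(U')$ is convex in $t$, so it is at most $\gamma$ on all of $[1-\delta,1+\delta]$. On this interval, $I_t=\ell(U)+t\rho/4+O(\delta\beta)$. Inequality~\eqref{eq:left} then gives $\MMSE(W_{12}\mid\bG)\le\rho+C\beta$.

Inequality~\eqref{eq:right} also holds conditionally on $\bX^U$. Combining it with~\eqref{eq:censor} gives
\[
\tfrac\delta4\MMSE(W_{12}\mid\bG,\bX^U)\ge\big(I_{1+\delta}-\ell(U)-1\big)-\big(\tfrac14\rho+C\chi K\big)\ge\tfrac\delta4(\rho-C\beta).
\]
Since $W_{12}^U$ is a function of $\bX^U$, we have $\MMSE(W_{12}\mid\bG,\bX^U)=\rho-\E\big[\E[r\mid\bG,\bX^U]^2\big]$. Hence $\E[W_{12}\mid\bG,\bX^U]$ is within mean-square distance $C\beta$ of $W_{12}^U$. It is also within mean-square distance $C\beta$ of $\E[W_{12}\mid\bG]$, because that distance is the difference between the two MMSEs. The triangle inequality completes the proof. \qed

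\subsection{Proof of Corollary~\ref{cor:cycle}}

Choose integers $b\to\infty$ with $b=o(n\tau)$ and $\log b=o(\log(1/\tau))$. Divide the circle into $k=\lceil2b/\tau\rceil$ equal arcs. Consider the block model in which $\tilde W_{12}=\sqrt n\,\theta$ if the two arcs are at cyclic distance at most $b$, and $\tilde W_{12}=0$ otherwise. Then $\E(W_{12}-\tilde W_{12})^2=O(K/b)$. By Lemmas~\ref{lem:univ} and~\ref{lem:perturb}(a), the two models have the same $I_t$ up to $o(K)$.

The block model has $N=n/k\to\infty$, energy $\tilde K=(1+o(1))K$, and $\Lambda=O(bK)$, so $\zeta=o(K)$. Every row of its matrix $R$ has squared norm $\tilde K/k$. Hence $\cE_t(U)\ge z\log k+(1-z)t\tilde K/4$ with $z=|U|/k$, and equality holds when $U$ is empty or equal to $[k]$. By~\eqref{eq:allt},
\[
I_t=\min\big(\log(1/\tau),\,tK/4\big)+o(K)\qquad\text{for }t\in[0,2].
\]
Inequalities~\eqref{eq:right} and~\eqref{eq:left} hold for any i.i.d.\ latent variables, with $\chi+1/n$ in place of $\eps$. Applying them with a small fixed $\delta$ proves the corollary. \qed

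\end{document}
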